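\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\Gamma}
\newcommand{\tK}{\widetilde K}
\newcommand{\bK}{\overline K}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathcal{FIN}}
\newcommand{\vc}{\mathcal{VC}}
\newcommand{\Nil}{\mathit{Nil}}
\newcommand{\Wh}{\mathit{Wh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lower K-theory of 3-simplex groups.]
{A short computation of the lower algebraic K-theory of hyperbolic
3-simplex reflection groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont and Ortiz computed the lower algebraic $K$-theory of the integral group
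rings of the 32 hyperbolic 3-simplex reflection groups. We give a shorter proof,
which treats all the groups at once and produces closed formulas in terms of the
dihedral angles. The formulas correct several entries in the tables of their
2007 preprint.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short derivation of the lower algebraic $K$-theory of $\Z\g$
for the 32 hyperbolic 3-simplex reflection groups $\g$, first computed by Lafont
and Ortiz \cite{LO2}. As in their work, the answer is explicit apart from the
Bass Nil-groups of $\Z D_4$.

The argument runs as follows. Call a line $\ell\subset\HH^3$ \emph{singular} if
its pointwise stabilizer has order greater than $2$, and \emph{periodic} if its
stabilizer $\g_\ell$ is infinite. In Section 3 we cone off the periodic singular
lines and obtain, for $n\le1$,
\[
K_n(\Z\g)\cong H_n^{\g}(\HH^3)\oplus\bigoplus_{\ell}N_n(\g_\ell).
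\]
The sum runs over the at most six orbits of such lines, and $N_n$ is the
cokernel of an assembly map. Three tasks remain:
\begin{enumerate}
\item find the lines that contribute (Section 4),
\item compute their cokernels (Section 6),
\item compute $H_n^{\g}(\HH^3)$ from the finite subgroups (Sections 5 and 7).
\end{enumerate}
The main result is Theorem \ref{main}. It expresses $\Wh$, $\tK_0$ and $K_{-1}$
by counting vertices and edges of the simplex, and its 32 values are listed in
Tables 2 and 3. The Appendix works out two of them.

This division of the problem comes from \cite{LO2}. The closest later work is
that of Lafont, Magurn and Ortiz \cite{LMO}, which treats general Coxeter
polyhedra and builds on the splitting and the computations of \cite{LO2}.
Compared with these papers, each step here needs less.
\begin{itemize}
\item The splitting rests on one remark: a finite isometry group of $\HH^3$ of
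order greater than $2$ fixes at most a line. We need no model for $E_{\vc}(\g)$,
no adapted families or relative hyperbolicity, no pushout theorem \cite{LW}, and
no $K$-theory of cusp groups.
\item The stabilizers of lines are not classified. By the theorem of
Davis--Khan--Ranicki and Davis--Quinn--Reich \cite{DKR,DQR}, only the dihedral
angle and a possible twist matter.
\item One count gives $\Wh$ and $K_{-1}$ for all the finite stabilizers, and
their class groups reduce to those of $D_m\times\Z/2$. We quote no computation
from \cite{LO2} or \cite{LMO}.
\end{itemize}
Coning off axes goes back to Juan-Pineda and Leary \cite{JL}. Lines with small
pointwise stabilizer are also discarded in \cite{LO1,LO2} and by Farley and
Ortiz \cite{FO}; the saving here comes from discarding them before any space is
built. Other debts are recorded where they arise.

Thirteen of the 32 rows in the May 2007 preprint of \cite{LO2} need correction,
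and it is the corrected statement that we prove. Remark \ref{compare} lists the
differences.

\section{The groups and their simplices}

Let $\Delta\subset\HH^3$ be one of the 32 Coxeter simplices of finite volume and
$\g$ its reflection group. Each orbit meets $\Delta$ exactly once, and the
stabilizer of a point of $\Delta$ is generated by the reflections in the faces
containing it. An edge with dihedral angle $\pi/m$ is an \emph{$m$-edge}. Here
$2\le m\le6$, and its stabilizer is the dihedral group $D_m$ of order $2m$. The
finite vertices are of the following types.
\[
\begin{array}{c|cccc}
\text{type}&P_m&T&O&I\\ \hline
\text{edge labels}&(2,2,m)&(2,3,3)&(2,3,4)&(2,3,5)\\
\text{stabilizer}&D_m\times\Z/2&S_4&S_4\times\Z/2&A_5\times\Z/2
\end{array}
\]
At an ideal vertex the labels are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, so every
$5$-edge is compact. No $6$-edge is compact, since two endpoints of type $P_6$
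would make the Coxeter diagram disconnected.

Link two $2$-edges when they share a vertex of type $P_3$ or $P_5$, and call the
resulting equivalence classes \emph{chains}. The answer depends on these numbers:
\begin{itemize}
\item $v_m$, $v_O$, $v_I$ count the vertices of types $P_m$, $O$, $I$;
\item $e_4$ counts the compact $4$-edges, $e_5$ the $5$-edges, and $e_6$ the
$6$-edges with two ideal endpoints;
\item $\delta=1$ if some chain consists of compact edges, and $\delta=0$
otherwise.
\end{itemize}

We write $\Wh_n(G)$ for $\Wh(G)$, $\tK_0(\Z G)$, $K_n(\Z G)$ when $n=1$, $n=0$,
$n<0$ respectively. We put $\Nil_n=NK_n(\Z D_4)$, and $W$ denotes a countably
infinite direct sum of copies of $\Z/2$.

\section{A splitting of the algebraic K-theory}

Let $H_n^G(-)$ be equivariant homology with coefficients in the nonconnective
$K$-theory of $\Z$, so that $H_n^G(G/H)=K_n(\Z H)$. For a ring automorphism
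$\alpha$, let $NK_n(R,\alpha)$ be the kernel of $K_n(R_\alpha[t])\to K_n(R)$.
We use four general results.
\begin{enumerate}
\item[(a)] For a lattice $\g$ in $O^+(3,1)$, the assembly map
$H_n^{\g}(E_{\vc}(\g))\to K_n(\Z\g)$ is bijective for $n\le1$ \cite{FJ1,BFPP}.
\item[(b)] Let $\mathcal F\subset\vc$ be a family. If
$H_n^V(E_{\mathcal F\cap V}(V))\to K_n(\Z V)$ is bijective for all $V\in\vc$ and
$n\le1$, then $\mathcal F$ may replace $\vc$ in (a). This is the transitivity
principle \cite[Theorem 65]{LR}.
\item[(c)] An infinite virtually cyclic group $V$ has a finite normal subgroup
$F$ with $V/F\cong\Z$ or $D_\infty$. Let $\alpha$ be conjugation on $F$ by any
lift of a generating translation. The map $H_n^V(E_{\fin}(V))\to K_n(\Z V)$ is
split injective for all $n$. Its cokernel $N_n(V)$ is
$NK_n(\Z F,\alpha)\oplus NK_n(\Z F,\alpha^{-1})$ in the first case and
$NK_n(\Z F,\alpha)$ in the second \cite[Lemma 3.1, Theorem 1.5]{DQR}, \cite{DKR}.
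\item[(d)] $N_n(V)=0$ for $n<0$ \cite{FJ2}, and $NK_0(\Z F)=NK_1(\Z F)=0$ when
$|F|$ is square-free \cite{Ha}.
\end{enumerate}

\begin{proposition}\label{split}
Let $L$ be a set of representatives for the $\g$-orbits of periodic singular
lines. For $n\le1$, the map $H_n^{\g}(\HH^3)\to K_n(\Z\g)$ is split injective
with cokernel $\bigoplus_{\ell\in L}N_n(\g_\ell)$.
\end{proposition}

\begin{proof}
Form $Y$ from $\HH^3$ by attaching a cone $C\ell$ along each periodic singular
line $\ell$. The fixed set in $Y$ of a finite subgroup is a nonempty convex set
with cones attached along points or lines, so it is contractible. An infinite
subgroup that preserves a line translates along it, and so preserves no other
line. Hence an infinite subgroup fixes one cone point or nothing. Thus
$Y=E_{\mathcal F}(\g)$, where $\mathcal F\subset\vc$ consists of the finite
subgroups and the subgroups preserving a periodic singular line.

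Let $V\in\vc-\mathcal F$. Then $\mathcal F\cap V$ consists of the finite
subgroups of $V$. Indeed, an infinite member would contain an infinite normal
subgroup of $V$, whose unique fixed point in $Y$ would be fixed by $V$. Now take
$F$ as in (c). Its fixed set in $\HH^3$ is a nonempty, totally geodesic,
$V$-invariant subspace. If $|F|>2$, this is a point or a singular line, and then
$V\in\mathcal F$. So $|F|\le2$ and $\alpha=1$, and (d) gives $N_n(V)=0$ for
$n\le1$. By (a) and (b), $H_n^{\g}(Y)\cong K_n(\Z\g)$ for $n\le1$.

Each $\ell\in L$ is a model for $E_{\fin}(\g_\ell)$. By excision and (c), the
composite
\[
\bigoplus_{\ell\in L}H_n^{\g_\ell}(C\ell)\to H_n^{\g}(Y)\to H_n^{\g}(Y,\HH^3)
\cong\bigoplus_{\ell\in L}H_n^{\g_\ell}(C\ell,\ell)
=\bigoplus_{\ell\in L}N_n(\g_\ell)
\]
is split surjective for all $n$. So the exact sequence of $(Y,\HH^3)$ splits.
\end{proof}

\section{Periodic singular lines}

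A singular line is a union of edges of the tessellation by copies of $\Delta$.
These edges have a common label $m$, and the pointwise stabilizer of the line is
$D_m$. We call it an \emph{$m$-line}.

\begin{proposition}\label{lines}
\begin{enumerate}
\item There is no periodic $6$-line.
\item There are $e_4$ orbits of periodic $4$-lines, each with stabilizer
$D_4\times D_\infty$.
\item A periodic $2$-line exists if and only if $\delta=1$.
\item For a periodic $3$-line or $5$-line, $N_n(\g_\ell)=0$ for $n\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A singular line $\ell$ is periodic exactly when all its edges are compact. If
they are compact, then infinitely many lie in one orbit, and an element carrying
one to another preserves $\ell$. Otherwise $\g_\ell$ permutes the one or two
noncompact edges of $\ell$, and so is finite. This gives (1).

Suppose that $\ell$ reaches a finite vertex $v$ along an edge $e$. It continues
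along a translate of $e$ if the label of $e$ occurs only once in the triple of
labels at $v$. It also does so if $\g$ contains the point reflection in $v$, as
happens for the types $P_2$, $P_4$, $P_6$ and $O$.

So a $4$-line consists of translates of one edge. If this edge is compact, its
endpoints have type $P_4$ or $O$. The two point reflections commute with $D_4$
and generate a copy of $D_\infty$ that acts simply transitively on the edges of
$\ell$. This gives (2).

For a $2$-line, the only types left are $P_m$ with $m=3,5$. There the two
$2$-edges bound a plane sector of angle $\pi/m$. An odd number of reflected
copies of this sector fill a half-plane, so each of the two edges is continued
by a translate of the other. Hence the edges of a $2$-line project onto exactly
one chain, which gives (3).

Finally, $\g_\ell$ acts on $D_m$ through the normalizer of $D_m$ in $O(2)$. For
odd $m$ this is $D_m\times\{\pm1\}$, so the action is inner. We may therefore
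take $\alpha=1$ in (c), and (4) follows from (d).
\end{proof}

\section{The algebraic K-theory of the finite stabilizers}

\begin{proposition}\label{finite}
Let $G$ be the stabilizer of a point of $\HH^3$. Then $\Wh_n(G)=0$ for $n\le1$,
except as shown in Table~1. The inclusion of the stabilizer of a $5$-edge or
$6$-edge in that of a finite endpoint is split injective on each $\Wh_n$.
\end{proposition}

\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
G&K_{-1}&\tK_0&\Wh\\ \hline
D_5&0&0&\Z\\
D_2\times\Z/2&0&\Z/2&0\\
D_3\times\Z/2\cong D_6&\Z&0&0\\
D_4\times\Z/2&0&\Z/4&0\\
D_5\times\Z/2\cong D_{10}&\Z&0&\Z^2\\
D_6\times\Z/2&\Z^3&(\Z/2)^2&0\\
S_4\times\Z/2&\Z&\Z/4&0\\
A_5\times\Z/2&\Z^2&\Z/2&\Z^2\\ \hline
\end{array}
\]
\centerline{\bf Table 1: The finite stabilizers that contribute.}
\medskip

The proof occupies this section. For all our groups, $\Q G$ is a product of
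matrix rings over $\Q$ and $\Q(\sqrt5)$, and every element has order at most $6$
or equal to $10$. Let $r_k$ denote the number of simple $kG$-modules.

\subsection{The groups $\Wh$ and $K_n$ for $n<0$}
By theorems of Bass and Wall,
$\Wh(G)\cong\Z^{r_{\mathbb R}-r_{\Q}}\oplus SK_1(\Z G)$; see \cite{Ol}. The group
$SK_1(\Z G)$ vanishes if $\mathbb RG$ is a product of real matrix rings and each
Sylow subgroup has an abelian normal subgroup with cyclic quotient
\cite[Theorem 5.4, Proposition 12.7]{Ol}. Both conditions hold, since our Sylow
subgroups are abelian, $D_4$ or $D_4\times\Z/2$. So $\Wh(G)$ is free abelian, of
rank the number of factors of $\Q G$ with center $\Q(\sqrt5)$. There is one such
factor for $D_5$, two each for $D_5\times\Z/2$ and $A_5\times\Z/2$, and none
otherwise.

Carter \cite{C} proved that $K_n(\Z G)=0$ for $n\le-2$, and that when all Schur
indices are $1$, the group $K_{-1}(\Z G)$ is free abelian of rank
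\[
1-r_{\Q}+\sum_{p\,\mid\,|G|}(r_{\Q_p}-r_{\F_p}).
\]
None of $2,3,5$ splits in $\Q(\sqrt5)$, so $r_{\Q_p}=r_{\Q}$, which is the number
of conjugacy classes of cyclic subgroups. By the Berman--Witt theorem
\cite[\S21]{CR}, $r_{\F_p}$ counts the elements of order prime to $p$ up to
conjugacy and $g\sim g^p$. Every element of $G$ is conjugate to its inverse, and
$-1$ and $p$ generate $(\Z/d)^\times$ for each order $d$ in question. So
$r_{\F_p}$ counts the classes of cyclic subgroups of order prime to $p$.

The rank is therefore $1+\sum_C(\omega(C)-1)$, where $C$ runs over the classes
of cyclic subgroups and $\omega(C)$ is the number of primes dividing $|C|$. This
is \emph{the number of conjugacy classes of cyclic subgroups of order $6$ or
$10$}, and it gives the column $K_{-1}$.

\subsection{The class groups of $D_m\times\Z/2$}
We quote the classical fact that $\tK_0(\Z H)=0$ when $H$ is $\Z/k$ or $D_k$
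with $k\le6$ or $k=10$ \cite{Re,EM}. This covers $m=3,5$. Let $m\in\{2,4,6\}$.
As in \cite{LO2}, we view $\Z[D_m\times\Z/2]$ as the fiber product of two copies
of $\Z D_m$ over $\F_2D_m$. Since $\Wh(D_m)$ and $\tK_0(\Z D_m)$ vanish, Milnor's
Mayer--Vietoris sequence \cite[Theorem 3.3]{Mi} gives
\begin{equation}\label{rim}
\tK_0(\Z[D_m\times\Z/2])\cong K_1(\F_2D_m)/(\text{image of }D_m).
\end{equation}

For $m=6$, the decomposition $\F_2D_3\cong\F_2[\Z/2]\times M_2(\F_2)$ gives
$\F_2D_6\cong\F_2D_2\times M_2(\F_2[\Z/2])$. So $K_1(\F_2D_6)\cong(\Z/2)^4$. The
group $D_6^{ab}=D_2$ injects, and the quotient is $(\Z/2)^2$.

For $m=2,4$ we show that \eqref{rim} is cyclic of order $m$. Here and in Section
6 we use the standard identity
\begin{equation}\label{swap}
[1+uv]=[1+vu]\quad\text{in }K_1,
\end{equation}
valid for rectangular matrices $u,v$ with $1+uv$ invertible. Let $r,s$ be the
Coxeter generators of $D_m$, and put $x=1+r$ and $y=1+s$. Then $x^2=y^2=0$, and
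$(xy)^{m/2}$ is the sum $\nu$ of all group elements, with $\nu x=\nu y=0$. The
ring $\F_2D_m$ is local with nilpotent radical $(x,y)$. So its $K_1$ is generated
by the units $1+w$, where $w$ is a nonempty alternating word in $x,y$.

Words of length one give elements of $D_m$. By \eqref{swap}, longer words of odd
length give the trivial class, and $(yx)^k$ gives the same class as $(xy)^k$.
Hence \eqref{rim} is generated by $1+xy$. We have $(1+xy)^{m/2}=1+\nu$ and
$(1+\nu)^2=1$, so it remains to see that $1+\nu$ is nontrivial in \eqref{rim}.

We use a $2$-adic logarithm, in the spirit of Taylor \cite{T}. Lift an invertible
matrix over $\F_2D_m$ to $\widehat\Z_2D_m$, and take $\log\det$ of the underlying
$\widehat\Z_2$-linear map. Two lifts differ by a factor $1+2z$. Traces in the
regular representation are divisible by $2m$, so
\[
\log\det(1+2z)=-\sum_{j\ge1}\frac{(-2)^j}{j}\operatorname{tr}(z^j)
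\in4m\widehat\Z_2 .
\]
We obtain a homomorphism $K_1(\F_2D_m)\to\Z/4m$. It kills $D_m$, whose elements
have determinant $\pm1$. It sends $1+\nu$ to $\log(1+2m)\equiv2m$, which is
nonzero.

\subsection{The class groups of $S_4$, $S_4\times\Z/2$ and $A_5\times\Z/2$}
By Swan's theorem \cite{Sw}, an element of $\tK_0(\Z G)$ vanishes if its
restrictions to all hyperelementary subgroups vanish. The groups $A_4$, $S_4$ and
$A_5$ are not hyperelementary. So a hyperelementary subgroup of $G$ is a
$2$-group or lies in a copy of $D_6$ or $D_{10}$, and in the latter case its
class group is zero. Hence restriction to a Sylow $2$-subgroup $P$ is injective.
For $G=S_4$ we have $P=D_4$, so $\tK_0(\Z S_4)=0$.

In the other two cases restriction is also onto, because Mackey's formula shows
that $\operatorname{res}\circ\operatorname{ind}$ is an automorphism of
$\tK_0(\Z P)$:
\begin{itemize}
\item For $S_4\times\Z/2$ we have $\tK_0(\Z P)=\Z/4$ and two double cosets. The
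composite is the identity plus a map factoring through
$\tK_0(\Z[D_2\times\Z/2])=\Z/2$.
\item For $A_5\times\Z/2$ we have $\tK_0(\Z P)=\Z/2$. The three cosets in the
normalizer of $P$ each give the identity, and the other terms factor through
$\tK_0(\Z[\Z/2])=0$.
\end{itemize}

\subsection{The maps induced by inclusions}
The group $D_m$ is a retract of $D_m\times\Z/2$, so only
$\Wh(D_5)\to\Wh(A_5\times\Z/2)$ needs an argument. Project to $\Wh(A_5)$ and
restrict to the image of $D_5$. The action of $A_5$ on the six cosets of $D_5$
is doubly transitive, with two-point stabilizer $\Z/2$. By Mackey's formula the
composite is the identity plus a map factoring through $\Wh(\Z/2)=0$. This
proves Proposition \ref{finite}. \qed

\section{Cokernels of the assembly maps for singular lines}

After Proposition \ref{lines}, only the $2$-lines remain. For these, $F=D_2$ is
generated by two reflections $a,b$, which $\alpha$ either fixes or exchanges. The
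untwisted case of the next proposition is known \cite[Section 5]{LO1},
\cite{We1}, and we quote from it only that $NK_1(\Z D_2)$ is infinite. We adapt
the Mayer--Vietoris method of those papers so that it covers the twist.

\begin{proposition}\label{nil}
If $\alpha$ fixes or exchanges $a$ and $b$, then $NK_n(\Z D_2,\alpha)\cong W$
for $n=0,1$.
\end{proposition}

\begin{proof}
All rings below are graded by powers of $t$. Write $\bK_n$ for the kernel of the
map on $K_n$ induced by $t\mapsto0$. This is a natural direct summand of $K_n$,
and it vanishes for twisted polynomial rings over regular Noetherian rings
\cite{Wa}.

Put $R=(\Z D_2)_\alpha[t]$ and $A_\pm=\Z\langle a,t\rangle/(a^2-1,\ ta\mp at)$.
Then $R/(ab-1)=A_+$. The ring $A=R/(ab+1)$ is $A_+$ if $\alpha=1$ and $A_-$
otherwise. The ring $R$ is the fiber product of $A_+$ and $A$ over
$\Lambda=\F_2[\eps,t]/(\eps^2)$, where $\eps=1+a$. All four maps are onto, so
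\cite[Theorems 3.3 and 6.4]{Mi} give an exact sequence
\begin{equation}\label{mv}
\begin{split}
\bK_2(\Lambda)\xrightarrow{\partial}\bK_1(R)&\to\bK_1(A_+)\oplus\bK_1(A)
\to\bK_1(\Lambda)\\
&\to\bK_0(R)\to\bK_0(A_+)\oplus\bK_0(A).
\end{split}
\end{equation}
We identify $t\F_2[t]$ with $\bK_1(\Lambda)$ by $f\mapsto1+\eps f$. Call a
polynomial \emph{odd} if it involves only odd powers of $t$.

\medskip\noindent{\bf Claim 1:} $\bK_0(A_\pm)=\bK_1(A_+)=0$, and $\bK_1(A_-)$
maps isomorphically onto the odd polynomials in $\bK_1(\Lambda)$.
\medskip

Adjoin to $A$ the idempotents $q_\pm=(1\pm a)/2$ to get a ring $B$, and put
$J=2B\subset A$. The rings $B$, $B/J$ and $A/J$ are twisted polynomial rings over
$\Z\times\Z$, $\F_2\times\F_2$ and $\F_2$, so their groups $\bK_n$ vanish.
Mayer--Vietoris gives $\bK_0(A)=0$. The exact sequences of the ideal $J$ show
that $\bK_1(A,J)\to\bK_1(A)$ is onto and that $\bK_1(B,J)=0$. So every element
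of $\bK_1(A)$ is represented by a matrix in the relative elementary group
$E(B,J)$. Excision can fail for $K_1$ (see \cite{GW}), so we compute the classes
of these matrices directly.

The group $E(B,J)$ is generated by conjugates of elementary matrices whose
off-diagonal entry $x$ lies in $qJq'$, for some $q,q'\in\{q_+,q_-\}$. Such a
conjugate is $1+uxv$, where $u$ is a column over $B$, $v$ is a row, and $vu=0$.
Since $Bq=Aq$ and $q'B=q'A$, there are $u',v'$ over $A$ with $u'q=uq$ and
$q'v'=q'v$. By \eqref{swap}, in $K_1(A)$ we have
\[
[1+uxv]=[1+u'xv']=[1+y],\qquad y=xv'u'.
\]
As $yq=xvuq=0$, we get $y\in qJ(1-q)$. For $A_+$ this forces $y=0$.

For $A_-$ it gives $y=(1\pm a)f$ with $f\in\Z[t]$ odd. Moving one factor $t$ to
the front by \eqref{swap} shows that both signs give the same class $\phi(f)$.
The map $\phi$ is additive, since $(1+a)f(1+a)=0$. Conjugation by $a$ gives
$\phi(f)=\phi(-f)$. So $\phi$ induces a surjection from the odd polynomials over
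$\F_2$ onto $\bK_1(A_-)$. Since $\phi(f)$ maps to $1+\eps f$, Claim 1 follows.

\medskip
By \eqref{mv}, $\bK_0(R)$ is $t\F_2[t]$ or its quotient by the odd polynomials.
In both cases it is isomorphic to $W$. Moreover $\partial$ is onto.

The group $K_2$ vanishes for $\F_2[t]$ and $\F_2[\eps]/(\eps^2)$, so
$\bK_2(\Lambda)=K_2(\Lambda)=K_2(\Lambda,\eps\Lambda)$. By
\cite[III.5.11 and III.5.11.1]{We2}, this group is generated by the Dennis--Stein
symbols $\langle x,g\rangle$ with $x\in\eps\Lambda$ and $g\in\Lambda$. Such
symbols satisfy
\[
\langle f,g\rangle=\langle g,f\rangle^{-1},\quad
\langle f,g\rangle\langle f,h\rangle=\langle f,g+h-fgh\rangle,\quad
\langle f,gh\rangle=\langle fg,h\rangle\langle fh,g\rangle,
\]
and $\langle f,g\rangle=\{1-fg,g\}$ when $g$ is a unit. In particular
$\langle g,x\rangle^2=\langle g,0\rangle=1$. So $\bK_1(R)$ is a countable
$\F_2$-vector space. It is infinite for $\alpha=1$, and the next claim shows that
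it is infinite for $\alpha\ne1$ too.

\medskip\noindent{\bf Claim 2:} For $\alpha\neq1$, the group $\bK_1(R)$ maps
onto $NK_1(\Z D_2)$.
\medskip

Put $s=t^2$, $R'=\Z D_2[s]$ and $\Lambda'=\F_2[\eps,s]/(\eps^2)$. Let
$\partial':K_2(\Lambda')\to NK_1(\Z D_2)$ be the surjection just obtained, for
the ring $R'$. The basis $1,t$ gives a ring map $R\to M_2(R')$ that respects the
two fiber squares. So the transfer maps commute with $\partial$ and $\partial'$.

The map $\partial'$ kills $\langle\eps f,\eps g\rangle$ for $f,g\in\F_2[s]$,
because this symbol lifts to $\langle(1+a)\tilde f,(1-a)\tilde g\rangle$ over
$\Z[\Z/2][s]$, where $\tilde f,\tilde g$ are integral lifts. For
$x\in\eps\Lambda'$, the second relation gives
$\langle x,g\rangle\langle x,h\rangle=\langle x,g+h\rangle\langle x,xgh\rangle$.
So $\partial'\langle x,g\rangle$ is additive in $g$. By the third relation,
$NK_1(\Z D_2)$ is then generated by the elements $\partial'\langle x,s\rangle$.

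Finally, $\langle x,s\rangle$ is the transfer of $\langle xt,t\rangle$. This may
be checked after inverting $s$, which is injective on $K_2(\Lambda')$ by the
fundamental theorem of $K$-theory. The two symbols then become $\{1-xs,s\}$ and
$\{1-xs,t\}$. The norm of $t$ is $-s=s$, so the projection formula applies.
\end{proof}

Propositions \ref{lines} and \ref{nil}, with (c), (d) and $W\oplus W\cong W$,
give the following.

\begin{corollary}\label{nilsum}
The group $\bigoplus_{\ell\in L}N_n(\g_\ell)$ is isomorphic to
$W^\delta\oplus\Nil_n^{e_4}$ for $n=0,1$, and is zero for $n<0$.
\end{corollary}

\section{The final computation}

\begin{theorem}\label{main}
For each of the 32 hyperbolic 3-simplex reflection groups $\g$, we have
$K_n(\Z\g)=0$ for $n\le-2$, and, in the notation of Section 2,
\begin{align*}
K_{-1}(\Z\g)&\cong\Z^{\,v_3+v_5+3v_6+v_O+2v_I+e_6},\\
\tK_0(\Z\g)&\cong(\Z/2)^{v_2+2v_6+v_I}\oplus(\Z/4)^{v_4+v_O}
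 \oplus W^\delta\oplus\Nil_0^{e_4},\\
\Wh(\g)&\cong\Z^{3e_5}\oplus W^\delta\oplus\Nil_1^{e_4}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\widetilde H_n(X)$ be the relative $H_n^{\g}$ of the projection
$X\times E\g\to X$. This is a $\g$-homology theory. For any group $G$, the group
$H_n^G(EG)$ is $\{\pm1\}\times G^{ab}$, $\Z$, $0$ when $n=1$, $n=0$, $n<0$, and
it injects into $K_n(\Z G)$. So $\widetilde H_n(\g/G)=\Wh_n(G)$ for $n\le1$.
Dividing by $H_n^{\g}(E\g)$ in Proposition \ref{split} gives
\[
\Wh_n(\g)\cong\widetilde H_n(\HH^3)\oplus\bigoplus_{\ell\in L}N_n(\g_\ell),
\qquad n\le1.
\]
Corollary \ref{nilsum} gives the second summand.

For the first, retract $\HH^3$ equivariantly onto the complement $X$ of small
disjoint horoballs at the ideal vertices. This truncates $\Delta$. Each ideal end
of an $m$-edge is replaced by a new vertex with stabilizer $D_m$. Let
$\Sigma\subset X$ be the union of the translates of the six truncated edges. The
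cells outside $\Sigma$ have positive dimension and stabilizers of order at most
$2$. So $\widetilde H_n(X,\Sigma)=0$ for $n\le2$, and
$\widetilde H_n(\HH^3)\cong\widetilde H_n(\Sigma)$ for $n\le1$. As $\Sigma$ is a
graph, there are exact sequences
\[
0\to\operatorname{coker}d_n\to\widetilde H_n(\Sigma)\to\ker d_{n-1}\to0,
\qquad d_n:\bigoplus_e\Wh_n(\g_e)\to\bigoplus_v\Wh_n(\g_v),
\]
where $e$ runs over the six edges and $v$ over the vertices of the truncated
simplex.

The only nonzero edge terms are one $\Z$ for each $5$-edge when $n=1$, and one
$\Z$ for each $6$-edge when $n=-1$. No two of these edges share a vertex of the
truncated simplex. So every $d_n$ is split injective, by Proposition
\ref{finite}. Thus $\widetilde H_n(\Sigma)$ is the sum of the vertex terms, with
one $\Z$ removed for each nonzero edge term.

Now read Table 1. For $n=1$, each $5$-edge has two endpoints of type $P_5$ or
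$I$, and contributes rank $2+2-1=3$. For $n=0$, only the finite vertices
contribute. For $n=-1$, the finite vertices give rank $v_3+v_5+3v_6+v_O+2v_I$,
and a $6$-edge with $k\in\{1,2\}$ ideal ends adds $k-1$. For $n\le-2$ all terms
vanish.
\end{proof}

Tables 2 and 3 evaluate the formulas. The vertices of $\Delta$ are found by
deleting one node of the Coxeter diagram at a time. We name the groups as in the
preprint of \cite{LO2}. In particular, the diagram of $[3^{[\,]\times[\,]}]$ is
the complete graph, and that of $[3^{[3,3]}]$ has one edge fewer.

{\small
\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|c|c|}
\hline
\g&\text{finite vertices}&e_4,e_5,e_6,\delta&K_{-1}&\tK_0&\Wh\\ \hline
{[4,3,5]}&O,I,P_4,P_5&1,1,0,1&\Z^4&(\Z/4)^2\oplus W\oplus\Nil_0&\Z^3\oplus W\oplus\Nil_1\\
{[3,5,3]}&2I,2P_3&0,1,0,1&\Z^6&W&\Z^3\oplus W\\
{[5,3,5]}&2I,2P_5&0,2,0,1&\Z^6&W&\Z^6\oplus W\\
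{[5,3^{1,1}]}&T,2I,P_2&0,1,0,1&\Z^4&W&\Z^3\oplus W\\
{[(3^3,4)]}&2T,2O&1,0,0,1&\Z^2&(\Z/4)^2\oplus W\oplus\Nil_0&W\oplus\Nil_1\\
{[(3^3,5)]}&2T,2I&0,1,0,1&\Z^4&W&\Z^3\oplus W\\
{[(3,4)^{[2]}]}&4O&2,0,0,1&\Z^4&(\Z/4)^4\oplus W\oplus\Nil_0^2&W\oplus\Nil_1^2\\
{[(3,4,3,5)]}&2O,2I&1,1,0,1&\Z^6&(\Z/4)^2\oplus W\oplus\Nil_0&\Z^3\oplus W\oplus\Nil_1\\
{[(3,5)^{[2]}]}&4I&0,2,0,1&\Z^8&W&\Z^6\oplus W\\ \hline
\end{array}
\]}
\centerline{\bf Table 2: The nine cocompact groups.}

{\small
\[
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|c|c|}
\hline
\g&\text{finite vertices}&e_4,e_5,e_6,\delta&K_{-1}&\tK_0&\Wh\\ \hline
{[3,3,6]}&T,P_3,P_6&0,0,0,1&\Z^4&W&W\\
{[4,3,6]}&O,P_4,P_6&1,0,0,1&\Z^4&(\Z/4)^2\oplus W\oplus\Nil_0&W\oplus\Nil_1\\
{[5,3,6]}&I,P_5,P_6&0,1,0,1&\Z^6&W&\Z^3\oplus W\\
{[3,3^{[3]}]}&2T,P_3&0,0,0,1&\Z&W&W\\
{[4,3^{[3]}]}&2O,P_3&1,0,0,1&\Z^3&(\Z/4)^2\oplus W\oplus\Nil_0&W\oplus\Nil_1\\
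{[5,3^{[3]}]}&2I,P_3&0,1,0,1&\Z^5&W&\Z^3\oplus W\\
{[3,4,4]}&O,P_3,P_4&0,0,0,1&\Z^2&(\Z/4)^2\oplus W&W\\
{[3,4^{1,1}]}&2O,P_2&0,0,0,1&\Z^2&(\Z/4)^2\oplus W&W\\
{[(3^2,4^2)]}&T,2O&0,0,0,1&\Z^2&(\Z/4)^2\oplus W&W\\ \hline
{[(3^3,6)]}&2T&0,0,1,0&\Z&0&0\\
{[(3,4,3,6)]}&2O&1,0,1,0&\Z^3&(\Z/4)^2\oplus\Nil_0&\Nil_1\\
{[(3,5,3,6)]}&2I&0,1,1,0&\Z^5&(\Z/2)^2&\Z^3\\
{[(3,4^3)]}&2O&0,0,0,0&\Z^2&(\Z/4)^2&0\\
{[3^{[3,3]}]}&2T&0,0,0,1&0&W&W\\
{[6,3^{1,1}]}&T,P_2&0,0,1,1&\Z&W&W\\
{[3,6,3]}&2P_3&0,0,1,0&\Z^3&0&0\\
{[6,3,6]}&2P_6&0,0,0,1&\Z^6&W&W\\
{[4,4,4]}&2P_4&0,0,0,1&0&(\Z/4)^2\oplus W&W\\ \hline
{[6,3^{[3]}]}&P_3&0,0,1,0&\Z^2&0&0\\
{[4^{1,1,1}]}&P_2&0,0,0,0&0&\Z/2&0\\ \hline
{[(3,6)^{[2]}]}&\text{none}&0,0,2,0&\Z^2&0&0\\
{[4^{[4]}]}&\text{none}&0,0,0,0&0&0&0\\
{[3^{[\,]\times[\,]}]}&\text{none}&0,0,0,0&0&0&0\\ \hline
\end{array}
\]}
\centerline{\bf Table 3: The 23 non-cocompact groups.}
\medskip

Weibel \cite{We1} showed that $\Nil_0\cong W\oplus\bigoplus_\infty\Z/4$, and that
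$\Nil_1$ is countably infinite of exponent $2$ or $4$. By \cite[Theorem C]{LPW},
each is then a countably infinite sum of copies of one finite group. So
$\Nil_n^2\cong\Nil_n$, and the row $[(3,4)^{[2]}]$ may be written with a single
copy, as it is in \cite{LO2}.

\begin{remark}\label{compare}
Our tables differ from those in the May 2007 preprint of \cite{LO2} in the
following places only. The comparison is with that version, and we claim no
priority for the corrections.
\begin{enumerate}
\item The group $K_{-1}(\Z[A_5\times\Z/2])$ has rank $2$ rather than $1$; it is
also recomputed in \cite[Section 3.2]{LMO}. This changes $K_{-1}$ in the ten rows
with a vertex of type $I$.
\item The class groups of $D_2\times\Z/2$ and $A_5\times\Z/2$ are $\Z/2$ rather
than $0$. The change is absorbed by $W$, except for $[4^{1,1,1}]$ and
$[(3,5,3,6)]$.
\item For $[3,3^{[3]}]$ and $[5,3^{[3]}]$, the vertex of type $P_3$ adds a further
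$\Z$ to $K_{-1}$.
\item The compact edge of $[6,3,6]$ has label $2$ rather than $3$. This adds $W$
to $\tK_0$ and to $\Wh$.
\end{enumerate}
\end{remark}

\section{Appendix: two worked examples}

Number the faces $1,2,3,4$ along the Coxeter diagram, with reflections
$x_1,\dots,x_4$, and name an edge or vertex by the faces containing it.

\subsection{The group $[4,3,5]$}
The vertices $123$, $234$, $124$, $134$ have types $O$, $I$, $P_4$, $P_5$. All
edges are compact, so $e_4=e_5=\delta=1$. The rank of $K_{-1}$ is $1+2+0+1=4$.
The vertices contribute $\Z/2\oplus(\Z/4)^2$ to $\tK_0$, and the first summand is
absorbed by $W$. So $\tK_0\cong(\Z/4)^2\oplus W\oplus\Nil_0$ and
$\Wh\cong\Z^3\oplus W\oplus\Nil_1$.

\subsection{The group $[6,3,6]$}
The vertices $123$ and $234$ are ideal, while $124$ and $134$ have type $P_6$.
Each $6$-edge has one finite end, so $e_6=0$ and $K_{-1}\cong\Z^6$. The only
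compact edge is the $2$-edge $14$. It is a chain by itself, so $\delta=1$.
Concretely, $\langle x_1,x_4\rangle\cong D_2$ commutes with the infinite dihedral
group generated by $(x_1x_2)^3$ and $(x_3x_4)^3$. Hence
$\tK_0\cong(\Z/2)^4\oplus W\cong W$ and $\Wh\cong W$.

\end{document}
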